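\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\title{A Short Proof of Lauter's Theorem \\ on Curves of Genus Three
over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Lauter proved that every finite field carries a curve of genus $3$
whose number of rational points differs by at most $3$ from one of the
two Serre-Weil bounds. We deduce this from a single construction, the
glueing of elliptic curves along their $3$-torsion. The proof needs no
hermitian modules, no exponential diophantine equations, and no
separate treatment of fields of square order.
\end{abstract}

\section{Introduction}

Weil's estimate, in the form given to it by Serre \cite{Se}, says that
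the number $N(C)$ of rational points on a curve $C$ of genus $g$ over
$\F_q$ satisfies
$$|N(C)-(q+1)| \le gm, \qquad m=[2\sqrt{q}].$$
Serre asked how closely this bound can be approached when $g$ is fixed
and $q$ varies. For $g=3$, the main theorem of Lauter's paper
\cite{Lauter} states that for every $q$ the left side can be made at
least $3m-3$. Our purpose is to give a short proof of that theorem.

The original proof rests on Serre's correspondence between polarized
abelian varieties and hermitian modules, and on Hoffmann's theorem
\cite{Hoffmann} that indecomposable unimodular modules of rank $3$
exist except for the discriminants $-3,-4,-8,-11$ (see \cite{Ritz} for
a survey). The exceptions are handled with two further glueing
constructions and with results of Nagell, Ljunggren, Ap\'ery and others
on exponential diophantine equations. Odd square $q$ are covered by a
theorem of Ibukiyama \cite{Ibu}. Auer and Top \cite{AT} later found a
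more elementary approach in odd characteristic, but it gives $21$ (or,
in a variant, $9$) in place of $3$.

We use none of these results. We glue $E\times E$ to $E'$ along an
isomorphism $E[3]\to E'[3]$ which preserves the Weil pairing. An
identity between degrees shows that the resulting threefold is
indecomposable unless this isomorphism comes from an isomorphism of
curves. Suitable isomorphisms are then found by solving a congruence
modulo $3$ or $9$. The outside ingredients are three general facts,
which the original proof also uses: Deuring's existence theorem, the
descent of polarizations, and the passage from principally polarized
threefolds to curves.

The construction itself is not new. The glueing method is Serre's, and
Lauter applies this instance of it to the one field $\F_{243}$. The
closest earlier work is that of Mestre \cite{Mestre}. He identifies
these glueings with the Jacobians of plane quartics with an action of
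$S_3$, and studies them by explicit formulas in odd characteristic. He
obtains curves close to the \emph{upper} bound in characteristics $3$
and $7$; in characteristic $3$ he pairs an elliptic curve with its
Frobenius conjugate, a $3$-isogenous pair like those in Section 4.2.
Our indecomposability criterion is an analogue of Kani's criterion in
genus $2$ \cite{Kani}. What we add is a short proof of the criterion in
all characteristics, and choices of $E$, $E'$ which give Lauter's
theorem for every $q$ other than $3$, $5$ and $9$. Three classical
curves take care of those fields.

The results are stated in Section 2, the three general facts are
recalled in Section 3, and the proofs occupy Section 4.

\section{Statement of Results}

Let $k=\F_q$ have characteristic $p$, and put $m=[2\sqrt q]$. All curves
are smooth, projective and absolutely irreducible. For an integer $t$,
put $$d(t)=t^2-4q.$$

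\noindent
{\bf Definition } An integer $t$ is an {\it ordinary trace} if
$p\nmid t$ and $d(t)<0$.

\begin{thm} \label{cube}
Let $t$ be an ordinary trace with $d(t)\notin\{-3,-4,-8,-11\}$. Then
some curve $C$ of genus $3$ over $k$ satisfies
$$|N(C)-(q+1)|=|3t|.$$
\end{thm}

\begin{thm} \label{mixed}
Let $t$ and $t-3$ be ordinary traces, with $3\nmid d(t)$. Then some
curve $C$ of genus $3$ over $k$ satisfies
$$|N(C)-(q+1)|=|3t-3|.$$
\end{thm}

Theorem \ref{cube} is the statement obtained in \cite{Lauter} from the
work of Serre and Hoffmann; here it is proved directly. From these two
theorems we derive the main one, which is Theorem 3 of \cite{Lauter}.

\begin{thm}[Lauter] \label{all}
For every prime power $q$, some curve $C$ of genus $3$ over $\F_q$
satisfies $$|N(C)-(q+1)|\ge 3m-3.$$
\end{thm}

\noindent {\bf Note 2.1}
On the way to Theorem \ref{all}, Lauter finds the exact maximum of
$|N(C)-(q+1)|$ when $d(m)\in\{-3,-4,-8,-11\}$. Our proof does not need
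those values, and we do not rederive them.

\section{Background}

Kernels and torsion subgroups are taken as group schemes, and their
points may have values in any $k$-scheme. In this way the case $p=3$ is
included. A star denotes duality. Elliptic curves and their products
are identified with their duals, so that $uu^*=\deg u$ for a
homomorphism $u$ of elliptic curves, with $\deg 0=0$.

\subsection{Elliptic curves}

\noindent {\bf Fact 3.1} (Deuring; see \cite[Theorems 4.1 and
4.2]{Waterhouse}) For each ordinary trace $t$ there is an ordinary
elliptic curve $E_t$ over $k$ whose Frobenius $\pi$ has trace $t$, and
whose endomorphism ring, over $k$ and over $\bar k$, is the quadratic
order $\Z[\pi]$ of discriminant $d(t)$.

\vspace{10pt}
For integers $x,y$, we have on $E_t$
\begin{equation} \label{norm}
4\deg(x+y\pi)=(2x+ty)^2-d(t)\,y^2.
\end{equation}

We write $e_3$ for the Weil pairing on $3$-torsion, and call an
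isomorphism of $k$-group schemes $E[3]\to E'[3]$ {\it symplectic} if it
preserves $e_3$. An isogeny $\varphi$ satisfies
$e_3(\varphi P,\varphi Q)=e_3(P,Q)^{\deg\varphi}$. Hence a $k$-isogeny
of degree $\equiv 1\pmod 3$ restricts to a symplectic isomorphism.

\subsection{Polarizations and Jacobians}

An ample line bundle $L$ on an abelian variety $X$ over $k$ defines a
polarization $\lambda:X\to X^*$ and an alternating pairing $e^L$ on
$\Ker\lambda$. These pairings are multiplicative in $L$ and compatible
with pull-back by homomorphisms, wherever both sides are defined. On an
elliptic curve with origin $o$, the pairing of $\OO(3o)$ is $e_3$. For
this and the next fact, see \cite[\S 23]{Mumford}.

\vspace{10pt}
\noindent {\bf Fact 3.2} Let $\Gamma\subset\Ker\lambda$ be a
$k$-subgroup scheme on which $e^L$ is trivial, and let
$\rho:X\to A=X/\Gamma$ be the quotient map. Then $\lambda=\rho^*a\rho$
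for a unique polarization $a$ of $A$. Being unique, $a$ is defined over
$k$. It is principal if $|\Gamma|^2=|\Ker\lambda|$.

\vspace{10pt}
\noindent {\bf Fact 3.3} (Oort and Ueno \cite{Oort}; Serre
\cite[Appendix]{LauterJAG}) Let $(A,a)$ be a principally polarized
abelian threefold over $k$ which is indecomposable over $\bar k$. Then
either $A$ or its quadratic twist is the Jacobian of a curve $C$ of
genus $3$ over $k$. In particular, $N(C)-(q+1)$ is, up to sign, the
trace of Frobenius on $A$.

\section{Proofs of Theorems}

We first establish the glueing criterion, and then take the three
theorems in turn.

\subsection{A glueing criterion}

\begin{prop} \label{glue}
Let $E$ and $E'$ be elliptic curves over $k$ with Frobenius traces $t$
and $t'$. Let $\psi:E[3]\to E'[3]$ be a symplectic isomorphism which is
not the restriction of an isomorphism $E\to E'$ over $\bar k$. Then
some curve $C$ of genus $3$ over $k$ satisfies
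$$|N(C)-(q+1)|=|2t+t'|.$$
\end{prop}
{\bf Proof:} On $E\times E$, let $M$ be the tensor product of the
pull-backs of $\OO(o)$ by the two projections and by their sum. On
$X=E\times E\times E'$, the ample bundle $L=M\boxtimes\OO(3o)$ defines
the polarization
$$\lambda=\begin{bmatrix}2&1&0\\1&2&0\\0&0&3\end{bmatrix},
\qquad\text{with}\qquad
\lambda^{-1}=\frac13\begin{bmatrix}2&-1&0\\-1&2&0\\0&0&1\end{bmatrix}.$$
Its kernel is $\{(P,P,P'):P\in E[3],\ P'\in E'[3]\}$, of order $81$. It
contains the subgroup
$$\Gamma=\{(P,P,\psi P):P\in E[3]\},$$
of order $9$. The restriction of $M$ to the diagonal is
$\OO(o)\otimes\OO(o)\otimes\OO(4o)=\OO(3o)^{\otimes2}$. So on $\Gamma$
the pairing $e^L$ takes the values
$$e_3(P,Q)^2\,e_3(\psi P,\psi Q)=e_3(P,Q)^3=1.$$
By Fact 3.2, $A=X/\Gamma$ has a principal polarization $a$ with
$\lambda=\rho^*a\rho$. The trace of Frobenius on $A$ is $2t+t'$. By
Fact 3.3, it remains to see that $(A,a)$ is indecomposable over
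$\bar k$.

Suppose that it decomposes. As $\dim A=3$, one factor is an elliptic
curve $F$, and the projection $r:A\to F$ satisfies $ra^{-1}r^*=1$. Write
$$h=r\rho=(u_1,u_2,v):E\times E\times E'\to F,\qquad w=u_1+u_2.$$
Since $a^{-1}=\rho\lambda^{-1}\rho^*$ in $\Hom(A^*,A)\otimes\Q$, we have
$h\lambda^{-1}h^*=1$, that is,
$$2u_1u_1^*+2u_2u_2^*-u_1u_2^*-u_2u_1^*+vv^*=3.$$
Doubling and regrouping gives
\begin{equation} \label{six}
\deg w+3\deg(u_1-u_2)+2\deg v=6.
\end{equation}
Moreover $h$ kills $\Gamma$, so
\begin{equation} \label{graph}
v\psi=-w \quad\text{on } E[3].
\end{equation}

A non-zero homomorphism which kills the $3$-torsion has degree at least
$9$. So by (\ref{six}) and (\ref{graph}), if one of $v$, $w$ is zero,
then both are. In that case (\ref{six}) reads $12\deg u_1=6$, which is
absurd. Thus $v$ and $w$ are both non-zero, and two cases remain.

If $u_1\ne u_2$, then (\ref{six}) forces $\deg w=\deg v=1$, and $\psi$
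is the restriction of the isomorphism $-v^{-1}w$.

If $u_1=u_2$, then (\ref{six}) reads $4\deg u_1+2\deg v=6$, so
$\deg u_1=\deg v=1$. As $-2=1$ on $E[3]$, the map $\psi$ is the
restriction of the isomorphism $v^{-1}u_1$.

Both cases contradict the hypothesis on $\psi$. $\square$

\subsection{Proof of Theorem \ref{cube}}

Put $E=E_t$ and $d=d(t)$. As $d\equiv 0$ or $1\pmod 4$, the hypothesis
says that $d=-7$ or $d\le-12$. We find a curve $E'$ of trace $t$ and a
map $\psi$ to which Proposition \ref{glue} applies.

\vspace{10pt}
\noindent {\bf Case $d\not\equiv1\pmod 3$.}
Here $d+1$ is a square modulo $3$, so we can choose $x$ with
$(2x+t)^2\equiv d+1\pmod 3$. By (\ref{norm}),
$\deg(x+\pi)\equiv1\pmod 3$. Take $E'=E$, and let $\psi$ be the
restriction of $x+\pi$, which is symplectic.

Since $d<-4$, formula (\ref{norm}) shows that the only automorphisms of
$E$ over $\bar k$ are $\pm1$. If $\psi=\pm1$, then $x\mp1+\pi$ kills
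$E[3]$, and so is divisible by $3$ in the endomorphism ring
$\Z\oplus\Z\pi$. This is impossible, since the coefficient of $\pi$
is $1$.

\vspace{10pt}
\noindent {\bf Case $d\equiv1\pmod 3$.}
Every integer $\equiv1\pmod 3$ is a square modulo $9$, so we can choose
$x$ with $(2x+t)^2\equiv d+12\pmod 9$. By (\ref{norm}),
$\deg(x+\pi)=3n$ with $n\equiv1\pmod 3$. Dividing $E$ by the
prime-to-$3$ part of $\Ker(x+\pi)$, we factor $x+\pi$ over $k$ as
$$E\stackrel{\varphi}{\longrightarrow}E'
\stackrel{\beta}{\longrightarrow}E,
\qquad \deg\varphi=n,\quad\deg\beta=3.$$
Then $E'$ has trace $t$, and $\varphi$ restricts to a symplectic
isomorphism $\psi$.

In this case $d<-12$, so by (\ref{norm}) the curve $E$ has no
endomorphism of degree $3$ over $\bar k$. In view of $\beta$, there is
no isomorphism $E\to E'$ over $\bar k$ at all. $\square$

\vspace{10pt}
\noindent {\bf Note 4.1}
Hoffmann's four discriminants can be seen in this argument. The first
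case fails for $d=-3,-4$ because of the extra units, and the second
fails for $d=-8,-11$ because $3$ is a norm.

\subsection{Proof of Theorem \ref{mixed}}

Take $E=E_t$ and $E'=E_{t-3}$. The discriminants of their endomorphism
rings differ by $6t-9\ne0$, so the two curves are not isomorphic over
$\bar k$. By Proposition \ref{glue}, any symplectic isomorphism
$E[3]\to E'[3]$ will do.

\vspace{10pt}
\noindent {\bf Case $p\ne3$.}
Frobenius has the same characteristic polynomial $T^2-tT+q \bmod 3$ on
the two $\F_3$-planes $E[3](\bar k)$ and $E'[3](\bar k)$. Its roots are
distinct because $3\nmid d(t)$, so there is an isomorphism of Galois
modules $\psi:E[3]\to E'[3]$. It either preserves $e_3$ or inverts it.
In the second event, choose $x$ with $(2x+t)^2\equiv d(t)-1\pmod 3$,
which is possible because $3\nmid d(t)$. By (\ref{norm}),
$\deg(x+\pi)\equiv-1\pmod 3$, and so $\psi\circ(x+\pi)$ is symplectic.

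\vspace{10pt}
\noindent {\bf Case $p=3$.}
As $E$ is ordinary, $E[3]$ is the product of an \'etale group $G$ of
order $3$ and a connected group. The Weil pairing is trivial on each
factor and identifies the second with the Cartier dual of $G$. So $G$
determines the pair $(E[3],e_3)$ up to isomorphism. On
$G(\bar k)\simeq\Z/3\Z$, Frobenius is invertible and satisfies
$\pi^2-t\pi=0$, so it acts as multiplication by $t$. Hence
$(E[3],e_3)$ depends only on $t$ modulo $3$, and is isomorphic to
$(E'[3],e_3)$. $\square$

\subsection{Proof of Theorem \ref{all}}

Put $S=\{-3,-4,-8,-11\}$.

\vspace{10pt}
\noindent {\bf Case $p\mid m-1$.}
Then $p\nmid m$, so $m^2\ne4q$ and $m$ is an ordinary trace. If
$d(m)\notin S$, apply Theorem \ref{cube} with $t=m$.

Suppose that $d(m)\in S$. Then $p$ is odd, since for $p=2$ we would
have $d(m)\equiv m^2\equiv1\pmod 8$. From $d(m)\equiv1\pmod p$ we get
$d(m)\ne-3$, and therefore $3\nmid d(m)$. Also $m-3\equiv-2\pmod p$ and
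$|m-3|\le m$, so $m-3$ is an ordinary trace. Now apply Theorem
\ref{mixed} with $t=m$.

\vspace{10pt}
\noindent {\bf Case $p\nmid m-1$.}
We have $d(m-1)\le(m-1)^2-m^2=1-2m$, so $m-1$ is an ordinary trace. If
$q\ge13$, then $m\ge7$ and $d(m-1)\le-13$. For the smaller fields the
values are
$$\begin{array}{c|rrrrrrrr}
q      & 2 & 3 & 4 & 5  & 7  & 8  & 9  & 11\\ \hline
d(m-1) &-7 &-8 &-7 &-11 &-12 &-16 &-11 &-19
\end{array}$$
So Theorem \ref{cube} applies with $t=m-1$, unless $q=3$, $5$ or $9$.
For these fields we use three well-known smooth plane quartics (cf.\
\cite{Serre-Harvard}):
$$\begin{array}{c|c|c|c|c}
q & C & N(C) & N(C)-(q+1) & 3m-3\\ \hline
3 & y^3-y=x^4-x^2 & 10 & 6  & 6\\
5 & x^4+y^4=2     & 16 & 10 & 9\\
9 & y^3+y=x^4     & 28 & 18 & 15
\end{array}$$
The first contains all of $\F_3^2$ and has one point at infinity. The
rational points of the second are the pairs of non-zero elements of
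$\F_5$. On the third, $y^3+y$ and $x^4$ are the trace and the norm from
$\F_9$ to $\F_3$, so there are three values of $y$ for each $x$, besides
one point at infinity. $\square$

\end{document}
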